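# A short proof of the restriction theorem for maximal non-lc ideal sheaves

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujino, Schwede and Takagi proved a restriction theorem for maximal non-lc ideal sheaves on normal complete intersections. We prove it using only resolution of singularities, Bertini's theorem, Kawamata–Viehweg vanishing and one Koszul complex. In an independent last section, we use the Ambro–Fujino injectivity theorem to remove the complete intersection hypothesis, which answers a question of the same authors.

## 1. Motivation

The restriction theorem for multiplier ideals follows from the vanishing of a single higher direct image. For the maximal non-lc ideal sheaf $\mathcal J'$, the corresponding sheaf can be non-zero.

**1.1 (The obstruction).** Let $X$ be the cone over a smooth plane cubic, regarded as the divisor $X\times\{0\}$ on $Z=X\times\mathbb A^1$. Let $f:Y\to Z$ be the blow-up of the singular line, with exceptional divisor $E$. The obstruction to lifting a section of $\mathcal J'(X,0)$ to $\mathcal J'(Z,X)$ lies in $R^1f_*\mathcal O_Y(K_Y+E)\simeq\mathcal O_{\mathbb A^1}$.

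**1.2 (A way around it).** Locally, a Cartier divisor $X$ on $Z$ can be written as $Z\cap M_0$, where $M_0$ is a smooth hypersurface in a smooth variety $M\supset Z$:

$$
\begin{array}{ccc}
X&\subset&Z\\
\cap&&\cap\\
M_0&\subset&M
\end{array}
$$

We will lift a section from $X$ to $M_0$, then from $M_0$ to $M$, and finally restrict it to $Z$. All the vanishing that is needed then takes place over the smooth varieties $M_0$ and $M$.

## 2. Introduction

Our aim is a short proof of the following result of Fujino, Schwede and Takagi.

**Theorem 2.1** ([FST, Theorem 13.13]). *Let $Z$ be a normal local complete intersection and $X\subset Z$ a normal Cartier divisor. Let $\mathfrak a\subset\mathcal O_Z$ be an ideal sheaf whose zero set contains no component of $Z$ or of $X$, and let $t>0$ be a real number. Then restriction of functions to $X$ gives an exact sequence*

$$
0\to \mathcal J'(Z;\mathfrak a^t)\otimes\mathcal O_Z(-X)\to \mathcal J'((Z,X);\mathfrak a^t)\to \mathcal J'(X;\mathfrak a^t)\to 0 .
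$$

The original proof constructs a Du Bois complex twisted by $\mathfrak a^t$ and computes it on factorizing resolutions. Two inductions bound the cohomology of its Grothendieck dual, and a Mayer–Vietoris triangle removes the contribution of $\operatorname{Sing}Z$. Kovács and Schwede [KS, Theorem 5.1] later treated Gorenstein $Z$ with $\mathfrak a=\mathcal O_Z$. They follow the same strategy, combining [FST, Lemma 13.11] with their injectivity theorem for Du Bois complexes.

The proof below needs no Du Bois complexes, derived categories, duality or factorizing resolutions. Like the original, it avoids inversion of adjunction and uses no vanishing theorem beyond that of Kawamata and Viehweg.

Its ingredients have precedents. Proposition 4.2 extends the blow-up computation in [FST, Proposition 12.5], which is used there when $Z$ is smooth and $\mathfrak a$ is trivial. The lifting from $M_0$ to $M$ is the usual argument for the Esnault–Viehweg restriction theorem [L, §9.5]. Koszul complexes are combined with local vanishing in the proof of Skoda's theorem [L, §9.6]. Comparing a complete intersection with a pair on a smooth ambient variety is also a familiar device; see [EM] and [E].

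The paper is arranged as follows. Section 3 recalls the definition of $\mathcal J'$ and the standard results we quote. Section 4 proves two vanishing statements, and Section 5 proves Theorem 2.1. Section 6, which is not used in that proof, answers [FST, Question 12.2] with the help of a stronger cohomological tool.

**Notation.** We work over $\mathbb C$, and "snc" means simple normal crossing. A *resolution* is a projective birational morphism from a smooth variety. Inverse images of closed sets carry the reduced structure. We write $H^i(W,N)$ for $H^i(W,\mathcal O_W(N))$. The zero set of $\mathfrak a$ is $V(\mathfrak a)$, and the image of $\mathfrak a$ on a subvariety is again denoted by $\mathfrak a$. The real number $t>0$ is fixed throughout.

## 3. Maximal non-lc ideal sheaves

**Definition 3.1** ([FST, Section 7]). Let $X$ be a normal variety, $\Delta$ an effective $\mathbb R$-divisor with $K_X+\Delta$ $\mathbb R$-Cartier, and $\mathfrak a$ a non-zero ideal sheaf. Take a resolution $f:Y\to X$ with

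$$
\mathfrak a\mathcal O_Y=\mathcal O_Y(-G),\qquad K_Y+D=f^*(K_X+\Delta)+tG,
$$

such that $\operatorname{Supp}D\cup\operatorname{Supp}G$ is snc. Let $D'$ be the sum of the prime divisors whose coefficient in $D$ is a positive integer. Then

$$
\mathcal J'((X,\Delta);\mathfrak a^t)=f_*\mathcal O_Y(D'-\lfloor D\rfloor).
$$

We omit $\Delta$ when it is zero, and $\mathfrak a^t$ when $\mathfrak a=\mathcal O_X$.

**Lemma 3.2.** *If $F$ is a reduced divisor with $\operatorname{Supp}D\subset F\subset \operatorname{Supp}D\cup\operatorname{Exc}(f)$, then*

$$
\mathcal J'((X,\Delta);\mathfrak a^t)=f_*\mathcal O_Y(F-\lceil D\rceil).
$$

*Proof.* We compare the coefficients of $D'-\lfloor D\rfloor$ and $F-\lceil D\rceil$ along a prime divisor $E$. Let $d$ be its coefficient in $D$.

- If $d>0$, both are $1-\lceil d\rceil\le0$.
- If $d\le 0$ and $E$ is not exceptional, then $d=0$ and both are $0$.
- If $d\le0$ and $E$ is exceptional, both are non-negative.

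By the first two cases, both direct images lie in $\mathcal O_X$. The third case imposes no condition on a regular function. ∎

Take $F=\operatorname{Supp}D$. A regular function $g\ne0$ then lies in $\mathcal J'$ exactly when $D-\operatorname{div}_Y g\le F$. Since $(Y,F)$ is log canonical, this holds exactly when all discrepancies of $(Y,D-\operatorname{div}_Yg)$ are at least $-1$. Hence $\mathcal J'$ does not depend on $f$.

**3.3 (Standard results).** Apart from Bertini's theorem, the proof of Theorem 2.1 quotes the following three results.

**(KV)** *Kawamata–Viehweg vanishing* [KMM, Theorem 1-2-3]. If $f:W\to M$ is a resolution and $P$ is an $f$-nef $\mathbb Q$-divisor with snc support, then $R^if_*\mathcal O_W(K_W+\lceil P\rceil)=0$ for $i>0$.

**(R1)** *Hironaka's principalization* [Ko1, Chapter 3]. Let $W_0$ be smooth, $F_0$ an snc divisor and $\mathfrak b$ a non-zero ideal sheaf. There is a finite sequence of blow-ups $\rho_j:W_{j+1}\to W_j$ with the following properties. Each center $C_j$ is smooth and irreducible, lies over $V(\mathfrak b)$, and has simple normal crossings with $F_j$, where $F_{j+1}=\rho_j^{-1}(F_j\cup C_j)$. On the last variety $W_n$, the ideal $\mathfrak b\mathcal O_{W_n}$ defines a divisor supported in $F_n$.

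**(R2)** *Resolution preserving the snc locus* ([Sz], [Ko2, Theorem 10.45]). Let $M$ be smooth, $\Xi\subsetneq M$ a closed set containing $V(\mathfrak a)$, and $H$ a divisor that is snc on $M\setminus\Xi$. There is a resolution $\mu:\widetilde M\to M$, an isomorphism over $M\setminus\Xi$, such that $\mathfrak a\mathcal O_{\widetilde M}$ is invertible and both $\mu^{-1}(\Xi)$ and $\mu^{-1}(\Xi\cup\operatorname{Supp} H)$ are snc divisors. (To get this form from the cited statements, first apply (R1) to $\mathfrak a\cdot\mathcal I_\Xi$.)

## 4. Vanishing lemmas

In this section, $M$ is a smooth affine variety, $\mathfrak a$ is a non-zero ideal on $M$, and $\nu:W\to M$ is a resolution with $\mathfrak a\mathcal O_W=\mathcal O_W(-G)$. For any effective divisor $A$ on $W$, we have

$$
\operatorname{Supp}(A+G)-\lceil tG\rceil=\lceil \varepsilon A-t'G\rceil \tag{1}
$$

for rational $\varepsilon,t'$ with $0<\varepsilon\ll1$ and $0<t-t'\ll1$. This is because $\lceil \delta-x\rceil=1-\lceil x\rceil$ for $x\in\mathbb R$ and $0<\delta\ll1$.

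**Lemma 4.1.** *Let $h\neq0$ be a regular function on $M$ such that $F=\nu^{-1}(V(h\mathfrak a))$ is snc. Then*

$$
H^i(W,K_W+F-\lceil tG\rceil)=0\quad\text{for } i>0.
$$

*Proof.* Use (1) with $A=\operatorname{div}_Wh$. The divisor $\varepsilon A-t'G$ is $\nu$-nef and $M$ is affine, so (KV) gives the result. ∎

**Proposition 4.2.** *Let $c\geq1$, and let $\Sigma\subset M$ be closed of codimension at least $c+2$, possibly empty. If $F=\nu^{-1}(\Sigma\cup V(\mathfrak a))$ is an snc divisor, then*

$$
H^c(W,K_W+F-\lceil tG\rceil)=0.
$$

*Proof.* Write $N_W=K_W+F-\lceil tG\rceil$. We first check that $H^c(W,N_W)$ is the same for all $W$ satisfying the hypotheses. Any two are dominated by a third, so consider a morphism $\rho:W'\to W$ between two of them. With $P=\varepsilon F-t'G$, formula (1) gives

$$
N_W=K_W+\lceil P\rceil,\qquad N_{W'}=K_{W'}+\lceil\rho^*P\rceil .
$$

Since $(W,\lceil P\rceil-P)$ is klt, $N_{W'}-\rho^*N_W$ is effective and exceptional. Thus $\rho_*\mathcal O(N_{W'})=\mathcal O(N_W)$. The higher direct images vanish by (KV), so the cohomology groups agree.

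We may therefore choose $W$ conveniently. Apply (R1) to $\mathfrak a$ to obtain $W_0\to M$, and let $F_0$ be the inverse image of $V(\mathfrak a)$. Then apply (R1) to $(W_0,F_0)$ and $\mathcal I_\Sigma\mathcal O_{W_0}$. The last divisor $F_n$ is the inverse image of $\Sigma\cup V(\mathfrak a)$, so we can take $W=W_n$. Put

$$
\mathfrak a\mathcal O_{W_j}=\mathcal O_{W_j}(-G_j),\qquad N_j=K_{W_j}+F_j-\lceil tG_j\rceil .
$$

Lemma 4.1 with $h=1$ gives $H^c(W_0,N_0)=0$. It remains to see that a single blow-up $\rho=\rho_j$ does not change $H^c$.

Suppose that its center $C$ has codimension $r$ and lies on exactly $k$ components of $F_j$, so $k\le r$. If $k=0$, then $r\ge c+2$, because $W_j\setminus F_j$ is an open subset of $M$ and $C$ lies over $\Sigma$. In particular, a center with $r=1$ lies in $F_j$ and changes nothing. So assume $r\geq 2$, and let $E$ be the exceptional divisor.

The divisor $\Theta=\lceil tG_j\rceil-tG_j$ is supported in $F_j$ and has coefficients in $[0,1)$. Since $K_{W_{j+1}}+F_{j+1}=\rho^*(K_{W_j}+F_j)+(r-k)E$, we get

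$$
N_{j+1}=\rho^*N_j+aE,\qquad a=r-k+\lfloor\operatorname{mult}_C\Theta\rfloor\geq 0 .
$$

The sheaf $\mathcal O_E(bE)$ restricts to $\mathcal O(-b)$ on the fibers $\mathbb P^{r-1}$ of $E\to C$. Adding $E$ one copy at a time, we find that $\rho_*\mathcal O(aE)=\mathcal O$, and that $R^i\rho_*\mathcal O(aE)=0$ for $i>0$ unless $a\ge r$ and $i=r-1$.

If $k\ge1$, then $\operatorname{mult}_C\Theta<k$, so $a<r$. If $k=0$, then $r-1>c$. In both cases $R^i\rho_*\mathcal O(aE)=0$ for $0<i\le c$. The projection formula and the Leray spectral sequence give $H^c(W_{j+1},N_{j+1})=H^c(W_j,N_j)$. ∎

## 5. The restriction theorem for complete intersections

*Proof of Theorem 2.1.* The statement is local, and it is trivial away from $X$. So we may assume that $Z$ and $X$ are irreducible, that $X=\operatorname{div}_Z\varphi$ for a regular function $\varphi$, and that $Z$ is cut out by a regular sequence in a smooth affine variety $M_0$ with $K_{M_0}\sim0$.

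**Step 1: The embedding.** Re-embed $Z$ in $M=M_0\times\mathbb A^1$ as the graph of $\varphi$. Let $h_0$ be the coordinate on $\mathbb A^1$, and identify $M_0$ with $V(h_0)$. Then $X=Z\cap M_0$, and the ideal of $Z$ in $M$ is generated by a regular sequence $h_1,\dots,h_c$ with $c\ge1$. Lift $\mathfrak a$ to an ideal on $M$, and put $\Sigma=\operatorname{Sing}X$. As $X$ is normal of codimension $c$ in $M_0$, we have

$$
\operatorname{codim}_{M_0}\Sigma\ge c+2 .
$$

Replace $h_1,\dots,h_c$ by $c$ general linear combinations. By Bertini's theorem, they cut out smooth divisors meeting transversally on $M_0\setminus X$.

Call a point $p\in M$ *good* if $p\notin V(\mathfrak a)$ and those of $h_0,\dots,h_c$ that vanish at $p$ have linearly independent differentials at $p$. Let $\Xi$ be the closed set of points that are not good. The choice of the $h_i$ and the Jacobian criterion give

$$
\Xi\cap M_0=\Sigma\cup (V(\mathfrak a)\cap M_0),\qquad
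\Xi\cap Z\subset\operatorname{Sing}Z\cup\Sigma\cup V(\mathfrak a). \tag{2}
$$

Since $dh_0$ vanishes nowhere, we also have

$$
\Xi\subset V(h_1\cdots h_c\,\mathfrak a). \tag{3}
$$

**Step 2: One line bundle computes all three ideals.** Apply (R2) to $\Xi$ and $\operatorname{div}(h_0\cdots h_c)$ to get $\mu:\widetilde M\to M$. Put $F=\mu^{-1}(\Xi)$ and $\mathfrak a\mathcal O_{\widetilde M}=\mathcal O_{\widetilde M}(-G)$, and let $H_i$ be the closure of $\mu^{-1}(V(h_i)\setminus\Xi)$.

The divisor $F+\sum H_i$ is snc, so no stratum of $\sum H_i$ lies in $F$. Hence every intersection of some of the $H_i$ is smooth and is the closure of its part outside $F$. In particular,

$$
W=H_0,\qquad Y=H_1\cap\dots\cap H_c,\qquad T=W\cap Y
$$

are resolutions of $M_0$, $Z$ and $X$ respectively. For divisors supported in $F$, restriction to these subvarieties commutes with rounding.

Define a divisor $D$, supported in $F$, by

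$$
K_{\widetilde M}+\sum_{i=0}^cH_i+D=\mu^*\bigl(K_M+\operatorname{div}(h_0\cdots h_c)\bigr)+tG,
$$

and put $L=F-\lceil D\rceil$. Since $D-tG$ is integral and $K_M\sim0$,

$$
L\sim K_{\widetilde M}+F+\sum_{i=0}^cH_i-\lceil tG\rceil. \tag{4}
$$

Adjunction, that is, taking iterated residues along the $H_i$, gives

$$
K_Y+T+D|_Y=\mu^*(K_Z+X)+tG|_Y,\qquad K_T+D|_T=\mu^*K_X+tG|_T .
$$

By (2) and normality, a component of $F|_Y$ that is not exceptional over $Z$ lies in $G|_Y$, and so has positive coefficient in $D|_Y$. The same holds for $T$ over $X$. Thus Lemma 3.2 applies to $(Z,X)$, $(X,0)$ and $(Z,0)$, with the reduced divisors $T+F|_Y$, $F|_T$ and $F|_Y$ respectively. It gives

$$
\begin{aligned}
\mathcal J'((Z,X);\mathfrak a^t)&=\mu_*\mathcal O_Y(L),\\
\mathcal J'(X;\mathfrak a^t)&=\mu_*\mathcal O_T(L),\\
\mathcal J'(Z;\mathfrak a^t)&=\mu_*\mathcal O_Y(L|_Y-T+\mu^*X).
\end{aligned}
$$

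The sequence in the theorem is therefore the direct image of

$$
0\to\mathcal O_Y(L|_Y-T)\to\mathcal O_Y(L)\to\mathcal O_T(L)\to0 .
$$

It remains to prove that $\gamma$ is surjective in the commutative square of restriction maps

$$
\begin{array}{ccc}
H^0(\widetilde M,L)&\longrightarrow&H^0(Y,L|_Y)\\
{\scriptstyle\alpha}\big\downarrow&&\big\downarrow{\scriptstyle\gamma}\\
H^0(W,L|_W)&\overset{\beta}{\longrightarrow}&H^0(T,L|_T).
\end{array}
$$

For this it suffices that $\alpha$ and $\beta$ be surjective.

**Step 3: The map $\alpha$ is surjective.** By (3), $F+H_1+\dots+H_c$ is the inverse image of $V(h_1\cdots h_c\,\mathfrak a)$. So (4) and Lemma 4.1 give $H^1(\widetilde M,L-H_0)=0$.

**Step 4: The map $\beta$ is surjective.** On $W$, the subvariety $T$ is the transversal intersection of $H_1|_W,\dots,H_c|_W$. Its Koszul resolution, twisted by $L$, is

$$
0\to\mathcal K_c\to\dots\to\mathcal K_1\to\mathcal O_W(L)\to\mathcal O_T(L)\to0 .
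$$

By (4) and adjunction,

$$
\mathcal K_j\simeq\bigoplus_{\substack{I\subset\{1,\dots,c\}\\ |I|=c-j}}\mathcal O_W\Bigl(K_W+\bigl(F+\sum_{i\in I}H_i\bigr)\big|_W-\lceil tG|_W\rceil\Bigr).
$$

Splitting the resolution into short exact sequences, we see that $\beta$ is surjective if $H^j(W,\mathcal K_j)=0$ for $1\le j\le c$.

If $j<c$, then $I$ is non-empty, so $h=\prod_{i\in I}h_i$ vanishes on $\Sigma$. By (2), the divisor $(F+\sum_{i\in I}H_i)|_W$ is the inverse image in $W$ of $V(h\mathfrak a)$. Lemma 4.1, applied to $W\to M_0$, gives the vanishing.

If $j=c$, then $I$ is empty. By (2), $F|_W$ is the inverse image in $W$ of $\Sigma\cup V(\mathfrak a)$. Proposition 4.2, applied to $W\to M_0$, gives the vanishing. ∎

## 6. The restriction theorem for arbitrary pairs

Question 12.2 of [FST] asks whether $\mathcal J'(X,S+B)|_S=\mathcal J'(S,B_S)$ for an arbitrary pair $(X,S+B)$ with $S$ normal. We show that the answer is yes. The tool is the following extension of the injectivity theorem of Esnault and Viehweg [EV, Theorem 5.1]. It is due to Ambro [A, Theorem 2.3] in the absolute case and to Fujino [F, Theorem 6.1] in the relative case.

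**Theorem 6.1** (Injectivity theorem). *Let $f:Y\to X$ be a proper morphism of varieties with $Y$ smooth. Let $\Delta$ be an $\mathbb R$-divisor on $Y$ with snc support and coefficients in $[0,1]$, and let $N\sim_{\mathbb R}K_Y+\Delta$ be a Cartier divisor. For every effective divisor $E$ supported in $\operatorname{Supp}\Delta$ and every $q$, the natural map*

$$
R^qf_*\mathcal O_Y(N)\to R^qf_*\mathcal O_Y(N+E)
$$

*is injective.*

Kovács and Schwede [KS] applied an injectivity theorem to this question, and Ambro [A, Section 6] uses his theorem to lift sections. Here we apply Theorem 6.1 directly to the obstruction class described in 1.1. We have not found the resulting statement in the literature.

**Theorem 6.2** (Restriction theorem). *Let $X$ be a normal variety, $S$ a reduced divisor, and $B$ an effective $\mathbb R$-divisor having no component in common with $S$, such that $K_X+S+B$ is $\mathbb R$-Cartier. Let $\mathfrak a$ be a non-zero ideal sheaf whose zero set contains no component of $S$. Let $\nu:S^\nu\to S$ be the normalization and $B_{S^\nu}$ the different. Then, inside $\nu_*\mathcal O_{S^\nu}$,*

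$$
\mathcal J'((X,S+B);\mathfrak a^t)\cdot\mathcal O_S=\mathcal O_S\cap\nu_*\mathcal J'((S^\nu,B_{S^\nu});\mathfrak a^t).
$$

*In particular, if $S$ is normal, the left side equals $\mathcal J'((S,B_S);\mathfrak a^t)$.*

*Proof.* We may assume that $X$ is affine and $K_X+S+B\sim_{\mathbb R}0$. Take a log resolution $f:Y\to X$ of $S+B$ and $\mathfrak a$ on which the strict transform $T$ of $S$ is smooth. Write

$$
\mathfrak a\mathcal O_Y=\mathcal O_Y(-G),\qquad K_Y+T+D=f^*(K_X+S+B)+tG,
$$

and put $F=\operatorname{Supp}D$ and $L=F-\lceil D\rceil$.

The different is effective [Sh, §3], and by its definition $K_T+D|_T-tG|_T$ is the pull-back of $K_{S^\nu}+B_{S^\nu}$. By Lemma 3.2, $H^0(Y,L)$ and $H^0(T,L|_T)$ are the spaces of sections of the two ideals $\mathcal J'$ in the statement. This gives the inclusion $\subset$.

Conversely, suppose that $s\in H^0(T,L|_T)$ is the restriction of a regular function $g$ on $X$. Choose $n\geq0$ with $L+nF\ge0$. Then $f^*g$ lifts $s$ to $H^0(Y,L+nF)$. So the obstruction to lifting $s$ to $H^0(Y,L)$ lies in the kernel of

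$$
H^1(Y,L-T)\to H^1(Y,L-T+nF). \tag{5}
$$

The sheaf $\mathcal O_Y(-G)$ is globally generated. Fix an integer $m\ge t$. By Bertini's theorem there is an effective divisor $A\sim -mG$ such that $A+F$ is reduced and snc. Then

$$
L-T\sim_{\mathbb R}K_Y+\Delta,\qquad \Delta=(F+D-\lceil D\rceil)+\tfrac tmA .
$$

Every component of $F+A$ has coefficient in $(0,1]$ in $\Delta$. By Theorem 6.1, the map (5) is injective, so $s$ lifts to $H^0(Y,L)$. ∎

**Remark 6.3.** Take $\mathfrak a=\mathcal O_X$ and consider the section $1$. Theorem 6.2 then says that $(X,S+B)$ is log canonical near $S$ if and only if $(S^\nu,B_{S^\nu})$ is log canonical. This recovers Kawakita's inversion of adjunction [Ka].
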